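# A Conservation Law Forces a Power-Law Floor on the Leading Covariant Lyapunov Vectors of Coupled Tent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Barbish and Paul of 512 diffusively coupled tent maps indicate that a global conservation law delocalizes the covariant Lyapunov vectors (CLVs). We prove a quantitative form of this effect for the leading CLVs, for every lattice size $N$ and every strength $\beta>0$ of the law. Consider almost any bounded chaotic orbit whose values do not accumulate at the apex of the tent. For a positive fraction of the time, the amplitude near every site is at least of order $\beta N^{-2}$ times the peak. With arbitrarily weak noise the condition at the apex is unnecessary, and every participation number of order $p<1$ grows as a power of $N$. For the weakly coupled deterministic lattice, at every slope $1<a<2$, no hypothesis on the orbit is needed. The floor then improves to $\beta N^{-1-\gamma}$ for any prescribed $\gamma>0$, and the waiting time for it has an exponential tail uniformly in $N$.

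## I. Introduction

A central question about a large chaotic system is where small disturbances grow [1]. The covariant Lyapunov vectors (CLVs) answer this question along a trajectory, and they can be computed for systems with many degrees of freedom [2]. In a locally coupled lattice the leading CLV is found to be strongly localized. Pikovsky and Politi [3] showed numerically that its logarithm behaves as a rough interface. On a ring of $N$ sites, a typical component is then smaller than the largest one by a factor $\exp(-\mathrm{const}\,\sqrt N)$.

Barbish and Paul [4] added a global conservation law of adjustable strength $\beta$ to a lattice of tent maps. Their space-time plots, for $N=512$ and two slopes, show the CLVs spreading over the lattice, already at $\beta=0.01$. Later studies examined the strength, range and direction of the spatial coupling [5]. The evidence on localization in these works is numerical.

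The closest theoretical argument is due to Takeuchi *et al.* [6], for globally coupled maps (see also [7]). They replace the Jacobian by independent random multipliers and assume that the largest component dominates the global term. This term then acts as a floor of relative height $1/N$. The difficulty in a deterministic lattice is that the global term is a signed sum whose signs are generated by the orbit, so it could cancel. Ahmad and Tanzi [8] recently proved that mean-field observables can fail to register microscopic chaos when $N\to\infty$ is taken first. We are not aware of an earlier proof of a floor for a deterministic lattice.

We show that chaos itself prevents the cancellation. A bounded line of initial conditions that keeps stretching must be folded, and the global term changes monotonically from one fold to the next. It can therefore be small only on a narrow group of branches. This gives lower bounds that are explicit in $N$ and $\beta$, with no random-matrix approximation.

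## II. Approach

### A. The lattice and its conservation law

Let $f(z)=1-a|z|$ act on each component of $u\in\mathbb R^N$, with indices taken modulo $N\ge3$. The lattice of Ref. [4] is

$$
u^{(n+1)}=F(u^{(n)})=Mf(u^{(n)})+\frac{\beta c_0}{N}\mathbf 1,\qquad M=A-\frac{\beta}{N}\mathbf 1\mathbf 1^{T}, \tag{1}
$$

where $\mathbf 1=(1,\dots,1)^T$ and $(Au)_i=(1-\epsilon)u_i+\frac\epsilon2(u_{i-1}+u_{i+1})$. For $\beta=1$ the sum of the $u_i$ equals $c_0$ after every step. We assume $1<a\le2$, $0\le\epsilon\le1$ and $0<\beta\le1$. This includes the values $a=1.1$, $a=1.6$ and $\epsilon=0.65$ used in Ref. [4].

### B. The CLVs and their floor

Let $s_i=\operatorname{sgn}u_i$, with $\operatorname{sgn}0=1$, and let $S=\operatorname{diag}(s_i)$. A tangent vector obeys $v^{(n+1)}=-aMS^{(n)}v^{(n)}$, or

$$
v_i^{(n+1)}=-a\,(AS^{(n)}v^{(n)})_i+\frac{a\beta}{N}H^{(n)},\qquad H=\sum_j s_jv_j . \tag{2}
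$$

The Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_N$ are the values, with multiplicity, of $\limsup n^{-1}\ln\|v^{(n)}\|$. Since $\|M\|_2\le1$, they are at most $\ln2$. The $k$th CLV is a solution of Eq. (2) with $n^{-1}\ln\|v^{(n)}\|\to\lambda_k$. The leading CLV returned by the algorithm of Ref. [2] is the normalized forward iterate of its first starting vector.

At each time we define

$$
x_i=\frac{|v_i|}{\|v\|_\infty},\qquad h=\frac{|H|}{\|v\|_\infty},\qquad \mathcal N_p=\sum_i x_i^{\,p}.
$$

The participation number $\mathcal N_p$ stays bounded as $N\to\infty$, for every $p>0$, if the vector decays as a stretched exponential away from its peak.

A single component can vanish by accident, so we measure the amplitude near site $i$ on the stencil of Eq. (2):

$$
y_i^{(n)}=\max\Big\{x_{i-1}^{(n)},\,x_i^{(n)},\,x_{i+1}^{(n)},\,\frac{|v_i^{(n+1)}|}{a\|v^{(n)}\|_\infty}\Big\},\qquad \phi^{(n)}=\min_i y_i^{(n)} .
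$$

We call $\phi$ the *floor*. A lower bound on $\phi$ holds near all sites simultaneously.

**Lemma 1.** For $0<p\le1$,

$$
\phi^{(n)}\ge\frac{\beta h^{(n)}}{2N},\qquad N(\phi^{(n)})^p\le3\mathcal N_p^{(n)}+2\mathcal N_p^{(n+1)} . \tag{3}
$$

*Proof.* Equation (2) gives $\beta|H|/N\le|v_i^{(n+1)}|/a+|(ASv)_i|$. Since $A$ averages over three sites, the right side is at most $2y_i\|v\|_\infty$. For the second inequality, note that $\|v^{(n+1)}\|_\infty\le2a\|v^{(n)}\|_\infty$. The last entry in $y_i$ is thus at most $2x_i^{(n+1)}$, and we sum $y_i^p$ over $i$. ∎

### C. Counting folds

It remains to bound $h$ from below. In this subsection we allow an arbitrary fixed sequence of vectors $\zeta^{(n)}$ to be added to the right side of Eq. (1).

Fix $R>0$. Let $d^{(n)}$ be the largest size of a set $\mathcal C$ of sites such that, at time $n$,

$$
\sum_{i\in\mathcal C}x_i\le h\qquad\text{and}\qquad |u_i|\le2Rx_i\ \text{ for all }i\in\mathcal C. \tag{4}
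$$

For $0<\theta\le2$ we define the decreasing weight

$$
w(d)=\exp\big[-\theta-\ln(8/\theta)\log_2(1+d)\big].
$$

Equivalently, $w(d)=e^{-\theta}(1+d)^{-\mu}$ with $\mu=\log_2(8/\theta)\ge2$. Because $2\sum_{l\ge2}l^{-\mu}\le2^{3-\mu}=\theta$, we have

$$
\sum_{j\in\mathbb Z}w(|j|)\le e^{-\theta}(1+\theta)\le1. \tag{5}
$$

Fix a transient time $n_0$. For $n\ge n_0$, set

$$
G_n(u^{(0)},v^{(0)})=\|v^{(n)}\|_\infty\prod_{m=n_0}^{n-1}w(d^{(m)})
$$

if $v^{(n)}\ne0$ and $\|u^{(m)}\|_\infty<R$ for $n_0\le m\le n$. Otherwise set $G_n=0$.

**Lemma 2.** For every $u_*$ and every $v^{(0)}\neq0$,

$$
\int_{\mathbb R}G_n(u_*+tv^{(0)},v^{(0)})\,dt\le2R(N+1)^{n_0}. \tag{6}
$$

*Proof.* Each $u^{(m)}(t)$ is continuous and piecewise affine in $t$, with derivative $v^{(m)}$ except at finitely many points. (If a coordinate vanishes on an interval, then $v_i=0$ there and its sign is irrelevant.) One step cuts an affine piece into at most $N+1$ pieces, so $u^{(n_0)}$ has at most $(N+1)^{n_0}$ of them.

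We intersect these pieces with the convex condition $\|u^{(n_0)}\|_\infty<R$ and call the resulting intervals generation $n_0$. Intervals on which $v=0$ are always discarded.

Let $I$ be an interval of generation $m$. On $I$ the state $u^{(m)}$ is affine, has slope $v$, and stays in a cube of side $2R$. Therefore

$$
|I|\,\|v\|_\infty\le2R. \tag{7}
$$

Cut $I$ at the zeros of the nonconstant coordinates of $u^{(m)}$. On each subinterval $u^{(m+1)}$ is affine. The parts on which $\|u^{(m+1)}\|_\infty<R$ form generation $m+1$.

On $I$, the function $H(t)$ is the derivative of the convex function $\|u^{(m)}(t)\|_1$. It is a step function that jumps *upward* by $2|v_i|$ at the zero of $u_i$. Label the subintervals by consecutive integers $j$, giving the label $0$ to one on which $|H|$ is smallest. Let $H_0$ be the value of $H$ there.

Take $t$ in subinterval $j$, and let $\mathcal C$ consist of the sites whose zeros lie between subintervals $0$ and $j$. Then $|\mathcal C|\ge|j|$ and

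$$
2\sum_{i\in\mathcal C}|v_i|=|H(t)-H_0|\le2|H(t)| .
$$

For $i\in\mathcal C$, Eq. (7) also gives $|u_i(t)|\le|I||v_i|\le2Rx_i$. So $\mathcal C$ satisfies Eq. (4), and $d^{(m)}\ge|j|$.

An interval of generation $n$ is determined by its ancestor in generation $n_0$ and its labels $j_{n_0},\dots,j_{n-1}$. By Eq. (7), it contributes at most $2R\prod_m w(|j_m|)$ to the integral. Summing with Eq. (5) proves the lemma. ∎

Weighting the branches of a tree in this way is the device behind Kraft's inequality [9], and comparing stretching with branching is familiar from entropy formulas [1]. The new ingredient is the monotonicity of $H$, which ties the branching to the conservation term.

## III. Results and Discussion

Section III A treats the deterministic lattice at arbitrary coupling, and Sec. III B adds weak noise. Section III C returns to the deterministic lattice and removes all hypotheses on the orbit at weak coupling. We will use the function

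$$
\kappa(\Lambda)=\frac{\Lambda}{2\ln(16/\Lambda)},\qquad 0<\Lambda\le\ln2 .
$$

### A. Chaos with a conservation law of any strength

Given $R$, let $\nu^{(m)}(r)$ be the number of sites with $|u_i^{(m)}|\le2Rr$. Let $\bar\nu(r)=\limsup n^{-1}\sum_{m<n}\nu^{(m)}(r)$ be its time average.

**Theorem 1.** The following holds for Lebesgue almost every $u^{(0)}$. Suppose that $\|u^{(n)}\|_\infty\le R$ for all large $n$. Let $v^{(n)}$ be any solution of Eq. (2) with $n^{-1}\ln\|v^{(n)}\|\to\lambda$ and

$$
\Lambda:=\lambda-\sum_{j}\max(\lambda_j-\lambda,0)>0 .
$$

If $r>0$ satisfies $\bar\nu(r)\le\kappa(\Lambda)/2$, then

$$
\phi^{(n)}\ge\frac{\beta r}{4N}
$$

on a set of times of lower density at least $\kappa(\Lambda)/[2\log_2(N+1)]$.

In particular, suppose that the one-site histogram of the orbit is bounded at the apex, in the sense that $\bar\nu(r)\le KNr$ for all $r>0$. Then at these times

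$$
\phi^{(n)}\ge\frac{\kappa(\Lambda)}{8K}\,\frac{\beta}{N^2}. \tag{8}
$$

*Proof.* Integrate Eq. (6) over the lines that meet a bounded set of initial states, and then over $\|v^{(0)}\|_2\le2$. The result is bounded in $n$, so it is summable after division by $n^2$. Hence, for almost every $u^{(0)}$,

$$
\int_{\|\tilde v\|_2\le2}G_n(u^{(0)},\tilde v)\,d\tilde v=O(n^2). \tag{9}
$$

This holds simultaneously for all $n_0$ and all rational values of $\theta$ and of the radius in $G_n$. Fix such a $u^{(0)}$. Choose a rational radius $R'\in(R,3R/2)$, and choose $n_0$ beyond the transient.

Normalize $\|v^{(0)}\|_2=1$. Take a basis $\xi_1,\dots,\xi_N$ of initial tangent vectors with upper growth rates $\lambda_1,\dots,\lambda_N$, and put $\hat\lambda_j=\max(\lambda_j,\lambda)$. For $\tau>0$, consider the box of vectors

$$
\tilde v=v^{(0)}+\sum_j t_j\xi_j,\qquad |t_j|\le e^{-n(\hat\lambda_j-\lambda+\tau)} .
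$$

For large $n$ it lies in the ball of Eq. (9). Its volume is a constant times $e^{-n(\lambda-\Lambda+N\tau)}$.

There is a constant $C$ such that, for all $m$,

$$
\|\xi_j^{(m)}\|\le Ce^{m(\hat\lambda_j+\tau/4)},\qquad \|v^{(m)}\|\ge C^{-1}e^{m(\lambda-\tau/4)} .
$$

Throughout the box, and for all $m\le n$, it follows that

$$
\|\tilde v^{(m)}-v^{(m)}\|\le C'e^{-n\tau/2}\|v^{(m)}\| .
$$

Let $n$ be large, and let $m\le n$ be a time with $h^{(m)}<r/2$. The corresponding quantity for $\tilde v$ satisfies $\tilde h^{(m)}\le2r/3$. Every site in a set obeying Eq. (4) for $\tilde v$ then has $|u_i|\le2R'\tilde h\le2Rr$. Thus

$$
\log_2(1+\tilde d^{(m)})\le\tilde d^{(m)}\le\nu^{(m)}(r).
$$

At the remaining times we use $\tilde d^{(m)}\le N$.

Let $n_*$ be the number of times $m<n$ with $h^{(m)}\ge r/2$. Restricting Eq. (9) to the box and taking logarithms gives

$$
\Lambda-N\tau-\theta\le\ln(8/\theta)\Big[\bar\nu(r)+\log_2(N+1)\,\liminf_{n\to\infty}\frac{n_*}{n}\Big].
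$$

Let $\tau\to0$ and $\theta\to\Lambda/2$. The bracket is then at least $\kappa(\Lambda)$, which proves the bound on the density. Lemma 1 converts $h\ge r/2$ into the stated floor. The choice $r=\kappa(\Lambda)/(2KN)$ gives Eq. (8). ∎

For the leading CLV, $\Lambda=\lambda_1$. For the $k$th CLV, $\Lambda\ge\lambda_1-k(\lambda_1-\lambda_k)$, so the theorem covers every $k$ with $k(\lambda_1-\lambda_k)<\lambda_1$. When $\beta=1$, the same proof applies to almost every initial state on the hyperplane $\sum_iu_i=c_0$, using tangent vectors of zero sum.

Equation (8) shows why a weak conservation law is enough. Suppose that $K$ and $1/\lambda_1$ remain bounded as $N$ grows. At the times in question,

$$
\ln(1/\phi)\le2\ln N+\ln(1/\beta)+O(1),
$$

in place of the order $\sqrt N$ reported without the law [3]. Even a strength $\beta$ that decreases as a power of $N$ rules out a persistently stretched exponential profile.

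### B. Chaos with a conservation law and weak noise

We now add random vectors $\zeta^{(n)}$ to Eq. (1). They are independent for different $n$, and each component has a probability density bounded by $1/\sigma$. The amplitude $\sigma>0$ may be arbitrarily small. Components at the same time need not be independent, so the noise may have zero sum and respect the conservation law exactly.

**Theorem 2.** Fix $v^{(0)}\ne0$, $R>0$ and $0<p<1$. For almost every $u^{(0)}$, the following holds almost surely. If $\|u^{(n)}\|_\infty<R$ for all large $n$, and $\lambda=\liminf n^{-1}\ln\|v^{(n)}\|>0$, then

$$
\liminf_{n\to\infty}\frac1n\sum_{m<n}\mathcal N_p^{(m)}\ \ge\ \frac{p\,\kappa(\lambda)}{6}\Big(\frac{\sigma}{4R}\Big)^{p}\Big(\frac\beta2\Big)^{p(1-p)}N^{(1-p)^2}. \tag{10}
$$

Moreover, Theorem 1 remains valid, and its histogram condition holds with $K=4R/\sigma$.

*Proof.* The proof of Theorem 1 applies to each realization of the noise. Given the past, the probability that $|u_i^{(m)}|\le2Rr$ is at most $Kr$. The strong law for bounded martingale differences then gives $\bar\nu(r)\le KNr$. This proves the last statement.

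For fixed $v^{(0)}$, Lemma 2 and Fubini's theorem give $G_n=O(n^2)$ for almost every $u^{(0)}$ and almost every realization. Taking logarithms and letting $\theta\to\lambda/2$ through rational values yields

$$
\liminf_{n\to\infty}\frac1n\sum_{m<n}\log_2(1+d^{(m)})\ge\kappa(\lambda). \tag{11}
$$

Fix $\eta>0$, and let $d_\eta$ count the sites with $x_i\le\eta$ and $|u_i|\le2Rx_i$. A set obeying Eq. (4) contains at most $l=\lfloor h/\eta\rfloor$ other sites. For integers $l\ge0$ we have $p\log_2(1+l)\le\log_2(1+l^p)\le l^p$. Therefore

$$
\log_2(1+d)\le d_\eta+p^{-1}(h/\eta)^p. \tag{12}
$$

Both $v^{(m)}$ and $F(u^{(m-1)})$ are determined before $\zeta^{(m-1)}$ is drawn. The conditional mean of $d_\eta^{(m)}$ is thus at most

$$
K\sum_{i:\,x_i\le\eta}x_i\le K\eta^{1-p}\mathcal N_p^{(m)} .
$$

By the same strong law, this bound carries over to time averages, with an error that tends to zero.

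For the other term in Eq. (12), Lemma 1 gives

$$
(h^{(m)})^p\le B\,\big(3\mathcal N_p^{(m)}+2\mathcal N_p^{(m+1)}\big),\qquad B=(2/\beta)^pN^{p-1}.
$$

Substitution in Eq. (11) yields

$$
\kappa(\lambda)\le\Big(K\eta^{1-p}+\frac{5B}{p}\eta^{-p}\Big)\liminf_{n\to\infty}\frac1n\sum_{m<n}\mathcal N_p^{(m)} .
$$

With $\eta=B/K$, the factor in parentheses is at most $6K^pB^{1-p}/p$. This is Eq. (10). ∎

Theorem 2 places no restriction on the coupling. If the lattice stays uniformly bounded and uniformly chaotic as $N$ grows, then the leading CLV is not localized in $\ell^p$ for any $p<1$.

### C. Chaos with a weakly imposed conservation law

We return to Eq. (1) without noise. Let $Y_2=\|v\|_4^4/\|v\|_2^4$ denote the usual inverse participation ratio.

**Theorem 3.** Let $1<a<2$ and $q\ge4$. There are constants $\epsilon_0,c,C>0$ and $\vartheta<1$, depending only on $a$ and $q$, with the following property.

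Let $0\le\epsilon\le\epsilon_0$, $0<\beta\le\epsilon_0$ and $|c_0|\le N$. Let $u^{(0)}$ be uniformly distributed on $[-1,1]^N$, and fix any $v^{(0)}\neq0$. For all $N$, $n$ and $L$, with probability at least $1-C\vartheta^L$, there is a time $m\in[n,n+L)$ at which

$$
\phi^{(m)}\ge\frac{c\,\beta}{2N}\max\Big\{N^{-1/q},\ \sqrt{Y_2^{(m)}}\Big\}. \tag{13}
$$

The proof uses a variation estimate of Lasota–Yorke type. Such estimates, uniform in the lattice size, are due to Keller and Künzle, and they extend to general tent maps with nonlocal coupling [10]. Here we weight the variation by the tangent vector and show that it contracts as long as $H$ remains small.

*Proof.* Define

$$
Q(v)=\big(\|v\|_q^q/\|v\|_2^2\big)^{1/(q-2)} .
$$

Hölder's inequality gives $Q\ge N^{-1/q}\|v\|_\infty$. Also, $Q$ is a power mean of the $|v_i|$ with weights $v_i^2/\|v\|_2^2$, so it increases with $q$. Hence $Q\ge\sqrt{Y_2}\,\|v\|_2$.

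Put $c=\epsilon_0^{1/(q-2)}$, and call a step *quiet* if $|H|<cQ(v)$. By Lemma 1, Eq. (13) holds at every step that is not quiet. We must bound the probability of $L$ consecutive quiet steps.

Until the final choice of $\epsilon_0$, the letter $C$ and the symbol $O(\cdot)$ involve only $a$ and $q$.

Fix $R\in(1,1/(a-1))$. Then $f$ maps $[-R,R]$ into its interior. The matrix $|M-I|$ of absolute values is circulant, with row sums at most $\delta=2\epsilon+\beta\le3\epsilon_0$. Consequently

$$
|F_i(u)-f(u_i)|=O(\epsilon_0)\quad\text{on }[-R,R]^N,
$$

and this cube is invariant for small $\epsilon_0$. In addition, every $\ell^g$ norm of $v$ grows by at least the factor $a(1-\delta)>1$ at each step. All orbits are thus bounded and chaotic.

**Step 1: a weight on the interval.** We first show that $f^l(0)=0$, with $l\ge1$, implies $a^l>2$. For $a>\sqrt2$ this holds because $f(0)=1$ forces $l\ge2$. For $a\le\sqrt2$ and $|z|\le1$,

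$$
f((1-a)z)>0,\qquad f^2((1-a)z)=(1-a)(1-a^2|z|),
$$

and $1-a^2|z|\in[-1,1]$. So $l$ is even, and $0$ returns to itself after $l/2$ steps of the tent map of slope $a^2$. Repeating this until the slope exceeds $\sqrt2$ proves the claim.

Let $l_0$ be the least integer with $a^{l_0}>2$, and choose $b\in(1,a)$ with $b^{l_0}>2$. By the claim, there is a Lipschitz function $\varphi:\mathbb R\to[\frac12,1]$ with $\varphi(0)=1$ and $\varphi(f^l(0))=\frac12$ for $1\le l<l_0$. Define

$$
\chi(z)=\max_{l\ge0}\,b^{-l}\varphi(f^l(z)).
$$

Only terms with $l<l_0$ can attain the maximum, so $\chi$ is Lipschitz with values in $[\frac12,1]$. Moreover,

$$
\chi\circ f\le b\chi,\qquad\chi(0)=1,\qquad\chi(1)\le\max\{\tfrac12,\,b^{1-l_0}\}<\tfrac b2 .
$$

Take an interval $[\alpha,\omega]$, and cut it at $0$ if $\alpha<0<\omega$. The sum of $\chi\circ f$ over the endpoints of the resulting parts is at most

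$$
b\,[\chi(\alpha)+\chi(\omega)]+C(\omega-\alpha). \tag{14}
$$

Without a cut, this follows from $\chi\circ f\le b\chi$. With a cut, each of the four values is at most $b/2+O(\omega-\alpha)$, while $\chi(\alpha)+\chi(\omega)\ge2-O(\omega-\alpha)$.

**Step 2: one step of the dynamics.** Fix a history of signs before time $n$. It determines $v=v^{(n)}$. The part of the distribution of $u^{(n)}$ that has this history has a density $\rho$, constant on a convex polytope and zero elsewhere. We call $(\rho,v)$ a *piece*, and write $|\rho|$ for its mass.

The derivative $\partial_i\rho$ is a finite measure. Define

$$
T_i(\rho)=\int|\partial_i\rho|,\qquad V_i(\rho)=\int\chi(u_i)\,|\partial_i\rho| .
$$

These can be computed line by line. A line parallel to the $i$th axis meets the polytope in a chord $[\alpha,\omega]$. The chord contributes $2$ to $T_i$ and $\chi(\alpha)+\chi(\omega)$ to $V_i$, in each case multiplied by the density. Hence

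$$
V_i\le T_i\le2V_i,\qquad|\rho|\le RT_i .
$$

Let $\rho_s$ be the restriction of $\rho$ to the orthant with sign vector $s$. Only the hyperplane $u_i=0$ cuts the chords parallel to the $i$th axis. Using Eq. (14), we obtain

$$
\sum_sT_i(\rho_s)\le2T_i(\rho),\qquad\sum_s\int\chi(f(u_i))\,|\partial_i\rho_s|\le bV_i(\rho)+C|\rho| . \tag{15}
$$

The *children* of the piece are $(\rho_s',v_s')$, where $\rho_s'$ is the push-forward of $\rho_s$ under $F$ and $v_s'=Jv$ with $J=-aMS$. By the chain rule, $\partial_i\rho_s'$ is the push-forward of $\sum_j(J^{-1})_{ji}\,\partial_j\rho_s$. The circulant matrix $|M^{-1}-I|$ has row sums at most $\delta/(1-\delta)$, and $\chi(F_i(u))\le\chi(f(u_i))+O(\epsilon_0)$. Therefore

$$
\begin{aligned}
T_i(\rho_s')&\le\frac1aT_i(\rho_s)+\sum_jE_{ij}T_j(\rho_s),\\
V_i(\rho_s')&\le\frac1a\int\chi(f(u_i))\,|\partial_i\rho_s|+\sum_jE_{ij}T_j(\rho_s).
\end{aligned}\tag{16}
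$$

Here $E$ is a nonnegative circulant matrix, the same for all pieces, with row sums $O(\epsilon_0)$.

For $g\in\{2,q\}$, introduce the probability weights $\psi_i^{g}(v)=|v_i|^g/\|v\|_g^g$. Jensen's inequality gives

$$
|(v_s')_i|^g\le a^g(1+\delta)^{g-1}\sum_j(I+|M-I|)_{ij}|v_j|^g .
$$

Divide by $\|v_s'\|_g^g\ge a^g(1-\delta)^g\|v\|_g^g$. After enlarging $E$, this gives

$$
\psi_i^g(v_s')\le\psi_i^g(v)+\sum_jE_{ij}\psi_j^g(v). \tag{17}
$$

**Step 3: regularity uniform in $N$.** For a family $\mathcal F$ of pieces at one time, define

$$
P=\sum_{\mathcal F}|\rho|,\qquad W=\sum_{\mathcal F}\sum_i\psi_i^q\,T_i(\rho),\qquad Z=\max_{g\in\{2,q\}}\ \max_{l}\ \sum_{\mathcal F}\sum_i\psi_i^g\,V_{i+l}(\rho).
$$

Then $P\le RW\le2RZ$. We use primes for a family of children of $\mathcal F$.

Multiply Eqs. (16) and (17), and sum over sites, children and pieces. Since $E$ is circulant, the terms that contain $E$ are bounded by a combination of the shifted sums

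$$
\sum_{\mathcal F}\sum_s\sum_i\psi_i^g\,T_{i+l}(\rho_s),
$$

with nonnegative coefficients of total $O(\epsilon_0)$. By Eq. (15), each shifted sum is at most $4Z$. Applying Eq. (15) to the remaining term gives

$$
Z'\le\Big(\frac ba+C\epsilon_0\Big)Z+CP . \tag{18}
$$

For the family of all pieces, $P=1$ at all times and $Z\le1$ initially. Since $b<a$, for small $\epsilon_0$ this family satisfies $Z\le C$ at all times.

**Step 4: decay of the quiet histories.** Start from all pieces at time $n$. At each step keep only the quiet children, namely those with $|\sum_is_iv_i|<cQ(v)$.

Call site $i$ *heavy* if $|v_i|\ge cQ(v)$. Changing the sign at a heavy site changes $H$ by at least $2cQ(v)$, so the two sign vectors cannot both be quiet. At most one part of each chord parallel to the $i$th axis is therefore kept. For heavy sites, the factor 2 in Eq. (15) disappears:

$$
\sum_{s\ \mathrm{quiet}}T_i(\rho_s)\le T_i(\rho).
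$$

At any other site, the definitions of $c$ and $Q$ give $\psi_i^q\le\epsilon_0\psi_i^2$. (The superscripts are the labels $g$.) The factor 2 at these sites thus adds at most $2\epsilon_0Z$. Treating the terms that contain $E$ as in Step 3, and using $P\le RW$ in Eq. (18), we obtain the componentwise inequality

$$
\begin{pmatrix}W'\\Z'\end{pmatrix}\le
\begin{pmatrix}1/a&C\epsilon_0\\ C&b/a+C\epsilon_0\end{pmatrix}
\begin{pmatrix}W\\Z\end{pmatrix}.
$$

At $\epsilon_0=0$ this matrix has spectral radius $b/a<1$. Fix $\epsilon_0$ so small that the radius is below some $\vartheta<1$.

By Step 3, $W$ and $Z$ are bounded at time $n$, uniformly in $n$ and $N$. After $L$ steps the remaining mass therefore satisfies $P\le RW\le C\vartheta^L$. This mass is the probability that all $L$ steps are quiet. ∎

Since $q$ is arbitrary, Theorem 3 gives a floor of order $\beta N^{-1-\gamma}$ for any prescribed $\gamma>0$, once the coupling is weak enough. At those times in Eq. (13) when the vector is localized in the sense that $Y_2$ is of order one, the floor is at least of order $\beta/N$. This is the scale predicted heuristically for globally coupled maps in Ref. [6].

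Choose $L$ with $C\vartheta^L\le\frac12$. By Lemma 1, the expectation of $\mathcal N_p$, averaged over any $L+1$ consecutive steps, is then at least a constant times

$$
\beta^pN^{1-p-p/q},\qquad 0<p<1 .
$$

Taking $q>p/(1-p)$ makes this a positive power of $N$.

The factor $\beta$ cannot be dropped. At $\beta=\epsilon=0$, a vector supported on one site is a leading CLV with $\mathcal N_p=1$ for every $N$.

## IV. Conclusion

The delocalization observed by Barbish and Paul has a deterministic mechanism. Stretching forces folds, and folds prevent the conservation term from canceling. This yields a power-law floor under the leading CLVs for any $\beta>0$, in lattices of any size.

For the weakly coupled lattice the result is unconditional. At the coupling $\epsilon=0.65$ of Ref. [4], we assume that the orbit is bounded and chaotic. We also assume either a bounded histogram at the apex or the presence of arbitrarily weak noise. We have not proved that these orbit properties hold at that coupling.

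Our bounds concern the tails of the CLVs and do not imply $Y_2\to0$. We have not proved localization for $\beta=0$ and $\epsilon>0$, nor addressed the changes in entanglement reported in Ref. [4]. It remains open whether the floor of order $\beta/N$ persists at strong coupling, and whether it extends to the bulk of the spectrum.
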